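\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheoremstyle{parentheses}{\medskipamount}{\medskipamount}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\gap}{gap}

\allowdisplaybreaks
\title[Matroids with no clique minor]{The density of matroids over a finite field with no clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35}

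\begin{document}

\begin{abstract}
For a prime power $q$, let $d_q(t)$ be the limiting density of the class of $\GF(q)$-representable matroids with no $M(K_t)$-minor.
We prove that $d_q(t) = (c_q + o(1))q^t$ for a positive constant $c_q$.
We also show that $c_q > q^{-3}$, which disproves a conjecture of Nelson, Norin and Rivera Omana.
\end{abstract}

\maketitle

\section{Introduction}

Mader \cite{Mader} showed that the number of edges in a simple graph with no $K_t$-minor is at most a constant times the number of vertices.
The dependence of that constant on $t$ is well understood. Kostochka \cite{Kostochka} and Thomason \cite{Thomason84} found its order of magnitude, $t\sqrt{\log t}$, and Thomason \cite{Thomason01} later found its asymptotic value.
This paper treats the same question for matroids representable over a finite field.

Let $\epsilon(M)$ denote the number of points of a matroid $M$, and let $ex_\mathcal{M}(n)$ be the largest value of $\epsilon(M)$ over the rank-$n$ members of a minor-closed class $\mathcal{M}$.
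Geelen and Whittle \cite{GeelenWhittle} proved that, for a class of $\GF(q)$-representable matroids, this function is $O(n)$ exactly when the class omits $M(K_t)$ for some $t$. The \emph{limiting density} of such a class is $\limsup_{n} ex_\mathcal{M}(n)/n$.
Geelen, Gerards and Whittle \cite{GGW} conjectured that it is always rational and is attained by a subclass of bounded path-width.
Kapadia \cite{Kapadia} proved this for classes of bounded branch-width, and Kapadia and Norin \cite{KapadiaNorin} proved it for graphs.

Those theorems describe the form of the extremal function but not its size.
For size, the basic quantity is the limiting density $d_q(t)$ of the class of all $\GF(q)$-representable matroids with no $M(K_t)$-minor, where $t \geq 3$.
The bounds in \cite{GeelenWhittle} and \cite{Geelen} are doubly exponential in $t$.
Nelson, Norin and Rivera Omana \cite{NNR} improved them to
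\[ d_2(t) \leq 2^{t^4/2} \qquad\text{and}\qquad d_q(t) \leq q^{(q-1)^2 t^4 \log t}, \]
the second for large $t$.
They also showed that $d_q(t) \geq q^{t-3}$, using \emph{crowns}. A crown is a union of projective geometries that share a common hyperplane and are otherwise independent.
We prove that crowns give the correct order of magnitude.

\begin{theorem} \label{thm:main}
For each prime power $q$ there is a constant $C$ such that every $\GF(q)$-representable matroid $M$ with no $M(K_t)$-minor satisfies $\epsilon(M) \leq C q^t r(M)$.
\end{theorem}

Together with a simple lifting construction, this gives the asymptotic behaviour of $d_q(t)$.

\begin{theorem} \label{thm:limit}
For each prime power $q$, the sequence $d_q(t)/q^t$ is non-decreasing and converges to a real number $c_q > q^{-3}$.
\end{theorem}

Conjecture~1.4 of \cite{NNR} says that, for large $t$, crowns are the densest matroids with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor, where $q$ is the largest prime power not exceeding $\ell$.
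Since $c_q > q^{-3}$, it fails for every $\ell \geq 2$.
We do not determine $c_q$. Our proof relies on representability, so among the classes defined by excluding $U_{2,\ell+2}$ it covers only the case $\ell = 2$. It also leaves open the conjectures of \cite{GGW}.

The idea of the proof is as follows.
A matroid of density $D$ has a minor containing many small flats that resemble projective geometries with $D$ points. Some points are missing from these flats, and creating them by contracting within one flat costs an amount of rank that grows with $t$.
In a crown, missing points can be created at no cost by contracting elements of the other geometries.
We show that, in a suitable minor, one of our flats lies in something like a crown, in which the $i$th geometry shares with it a subspace whose codimension is polynomial in $i$. This is enough to build the clique.

Section~\ref{sec:configurations} introduces configurations and gives the lower bounds.
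The small flats are found in Sections~\ref{sec:density} to~\ref{sec:cells}, and the crown in Sections~\ref{sec:overlaps} and~\ref{sec:crowns}.
Both theorems are proved in the last section.

\section{Configurations} \label{sec:configurations}

Fix a power $q$ of a prime $p$ and let $\F = \GF(q)$.
The constants implied by $O$ and $\Omega$ depend only on $q$, and \emph{large} means greater than a suitable constant depending only on $q$.
Logarithms have base two unless marked otherwise.
We write $\spn{X}$ and $\aff(X)$ for the linear and affine spans of $X$.

Like \cite{Kapadia}, we work with vectors in place of matroids, but we close our sets under scaling.
A \emph{configuration} is a spanning subset $A$ of a finite-dimensional $\F$-vector space that contains zero and is closed under scalar multiplication.
Its \emph{rank} $r(A)$ is the dimension of the space.
Its \emph{points} are the one-dimensional subspaces it contains. There are $\epsilon(A) = (|A|-1)/(q-1)$ of them, and they form a simple matroid $M(A)$.
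A \emph{flat} is a subspace spanned by elements of $A$.
For a flat $C$ we write $X/C$ for the image of a set $X$ in the quotient by $C$, and we call $A/C$ a \emph{contraction} of $A$.

The \emph{density} of a set in a coset is the proportion of the coset that it contains.
Density does not decrease on taking images under a linear map. Also, a set with density $\alpha$ in a coset of $U$ has density at least $\alpha$ in some coset of any given subspace of $U$. We use both facts without comment.

Two vectors, not necessarily in $A$, are \emph{adjacent} if their difference lies in $A$.
A \emph{clique} is a set of pairwise adjacent vectors, and its \emph{dimension} is that of its affine span.
Let $\omega(A)$ be the largest dimension of a clique in a contraction of $A$.
The differences of $t$ affinely independent vectors represent $M(K_t)$, and this is the only representation up to scaling \cite[Section~6.6]{Oxley}.
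So $M(A)$ has an $M(K_t)$-minor if and only if $\omega(A) \geq t-1$.

\subsection*{Lifts and sums}

\begin{lemma} \label{lem:glue}
Let $A = A_1 \cup A_2$, where $A_1$ and $A_2$ are configurations whose spans meet in a subspace $T \subseteq A_1 \cap A_2$. Then $\omega(A) = \max\{\omega(A_1), \omega(A_2)\}$.
\end{lemma}

\begin{proof}
Take a clique of dimension $\omega(A)$ in $A/C$. By contracting further, we may assume that $A/C$ has rank $\omega(A)$.
Colour each pair of vectors of the clique by an index $i$ such that their difference lies in $A_i/C$. One colour forms a connected graph on the clique, so we may assume that $A_1/C$ is spanning.
Write $C = C_1 + C_2$, with $C_i$ a flat of $A_i$.
Then $\spn{A_2} = T + C_2$, so $A_2/C \subseteq T/C$.
Also $\spn{A_1} \cap C = C_1 + (T \cap C_2)$ is a flat of $A_1$. Hence $A/C$ is a contraction of $A_1$.
\end{proof}

Taking $T = 0$ shows that our extremal function is superadditive. So $d_q(t)$ is a limit, and it equals the supremum of $\epsilon(A)/r(A)$ over the configurations of positive rank with $\omega(A) \leq t-2$.
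Small examples denser than crowns, such as those in (ii) below, were already known; see \cite{Kung} for $q = 2$ and \cite{NNR} for $q > 2$. Part (i) shows that their advantage persists for all larger $t$.

\begin{proposition} \label{prop:lower}
The following hold.
\begin{enumerate}[(i)]
\item $d_q(t+1) \geq q\, d_q(t)$ for all $t \geq 3$.
\item $d_2(5) \geq 9/2$, and $d_q(q+1) \geq (q^{q-1}-1)/(q-1)$ for $q \geq 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The configuration $A \times \F$ has rank $r(A) + 1$ and has $q\epsilon(A) + 1$ points. Its flats project to flats of $A$, and a clique loses at most one dimension under the projection. So $\omega(A \times \F) \leq \omega(A) + 1$, which gives (i).

Let $n = q^k$, and let $A$ consist of zero and the vectors in $\F^n$ whose first $k$ coordinates are not all zero.
A clique in $A$ has at most $n$ vectors and every proper contraction has rank less than $n$, so $\omega(A) \leq n-1$.
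Now $A$ contains a $k$-dimensional subspace. Gluing many copies along it with Lemma~\ref{lem:glue} gives
\[ d_q(n+1) \geq \frac{q^n - q^{n-k} - q^k + 1}{(q-1)(n-k)}. \]
For (ii), take $k = 2$ if $q = 2$ and $k = 1$ otherwise.
\end{proof}

\subsection*{Two tools}

A set $X$ is \emph{$\theta$-round} if every proper affine subspace of $\aff(X)$ omits at least $\theta|X|$ of its elements.

\begin{lemma} \label{lem:round}
If $\Delta \geq 1$ and $X$ is a subset of an $n$-dimensional affine space with $|X| \geq q^{n-\Delta}$, then $X$ has a $\frac{1}{8\Delta}$-round subset of size at least $|X|/2$.
\end{lemma}

\begin{proof}
While the set is not round, intersect it with an affine subspace that shows this.
After $k \leq 4\Delta$ steps, at least $|X|/2$ elements remain in dimension at most $n-k$, so $k \leq \Delta + 1$. Thus the process stops within $\Delta + 1$ steps.
\end{proof}

The \emph{energy} of a set $Y$ is the number of solutions in $Y$ of $y_1 - y_2 = y_3 - y_4$.
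The next statement combines the Balog--Szemer\'edi--Gowers theorem \cite{BalogSzemeredi, Gowers} with the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT1, GGMT2}.

\begin{theorem} \label{thm:pfr}
If $K \geq 2$ and a set $Y$ in an $\F$-vector space has energy at least $|Y|^3/K$, then there is an additive subgroup $H$ with $|H| \leq |Y|$ such that some coset of $H$ contains at least $K^{-O(1)}|Y|$ elements of $Y$.
\end{theorem}

\section{Density} \label{sec:density}

From now on, $A_0$ is a configuration with $\epsilon(A_0) \geq D\, r(A_0) > 0$, where $D$ is large. Our goal is to show that $\omega(A_0) \geq \log_q D - O(1)$.
Set $S_0 = D/(4q)$.

An \emph{edge} of a set $X$ is an unordered pair of distinct adjacent vectors in $X$. Its \emph{direction} is the point spanned by their difference, and $e(X)$ is the number of edges.
If contracting a point $\ell$ reduces $|X|$ by $k$, then $X$ has between $k$ and $qk/2$ edges with direction $\ell$.
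For $S > 0$, define
\[ f(S) = \max \frac{e(X) - S|X|}{r(A)}, \]
over all contractions $A$ of $A_0$ with positive rank and all $X \subseteq A$.
This function is non-increasing, and it is eventually zero.

\begin{lemma} \label{lem:chooseS}
There is a number $S \geq S_0$ such that $\tau = f(S)$ satisfies $\tau \geq S_0^4/S^2$ and
\begin{equation} \label{eq:edges}
e(X) \leq \lambda S|X| + 4\tau\, r(A)/\lambda^2
\end{equation}
for every contraction $A$ of $A_0$, every $X \subseteq A$ and every $\lambda \geq 1$.
\end{lemma}

\begin{proof}
Choose a contraction $A$ of positive rank that maximizes $d = (|A|-1)/r(A)$. Then $d \geq D$.
Contracting any point reduces $|A|$ by at least $d$, so $e(A) \geq d^2 r(A)/q$.
Since $|A| \leq 2d\, r(A)$, we get $f(S_0) \geq S_0^2$.
Now choose $S \in \{2^i S_0 : i \geq 0\}$ to maximize $S^2 f(S)$.
Then $\tau \geq S_0^4/S^2$, and $f(\lambda S) \leq 4\tau/\lambda^2$ for all $\lambda \geq 1$.
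\end{proof}

Fix $S$ and $\tau$, together with a contraction $A_1$ and a set $X_1 \subseteq A_1$ attaining $f(S)$.
Let $E = e(X_1)$.
Then $E \geq \tau\, r(A_1)$. Also $E > S|X_1|$, so $|X_1| > 2S$ and $E \geq S^2$.
The next lemma is an analogue of Mader's observation that neighbourhoods in a minor-minimal dense graph are dense.

\begin{lemma} \label{lem:links}
There are $\Omega(E/S)$ non-zero vectors $x \in A_1$, each with a set $N(x) \subseteq A_1$ of $O(S)$ vectors adjacent to it, such that
\[ L(x) = N(x) \cup \{\lambda(x - z) : z \in N(x),\ \lambda \in \F \setminus \{0\}\} \]
contains $\Omega(S^2)$ ordered pairs of adjacent vectors.
\end{lemma}

\begin{proof}
Order $X_1$ by repeatedly removing a vector of minimum degree. Let $N(x)$ be the set of later neighbours of $x$, let $d(x) = |N(x)|$, and let $a(x)$ be the number of ordered adjacent pairs in $L(x)$. Note that $a(x) \leq q^2 d(x)^2$.

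Let $\ell$ be a point, and suppose that $E_\ell$ edges of $X_1$ have direction $\ell$.
Contracting $\ell$ reduces $|X_1|$ by at least $2E_\ell/q$. By maximality, it reduces $e(X_1)$ by at least $2SE_\ell/q$.
So there are at least $(2S/q - 1)E_\ell$ pairs of distinct edges $\{x,y\}$, $\{x',y'\}$ with $x - x' \in \ell$, $y - y' \in \ell$ and $x - y \notin \ell$.
Over all $\ell$, this gives $\Omega(SE)$ pairs.

Consider such a pair, labelled so that $x$ is the earliest of its vectors. Then $y \in N(x)$.
If $x' = x$, then $y'$ lies in $N(x)$ and is adjacent to $y$.
Otherwise $x' \in N(x)$ and $y' = y - \lambda(x - x')$ for some $\lambda \in \F$. In this case $y$ is adjacent to $x'$ if $\lambda = 0$, and to $\lambda(x-x')$ if not.
Each adjacent pair in $L(x)$ arises in this way at most $q+1$ times. Hence $\sum_x a(x) = \Omega(SE)$.

Let $\lambda \geq 1$, and let $X$ be the final segment of $X_1$ that starts at the first vector with $d(x) \geq 4\lambda S$.
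Then $e(X) \geq 2\lambda S|X|$, so \eqref{eq:edges} gives $\sum_{x \in X} d(x) = e(X) \leq 8E/\lambda^2$.
Summing over dyadic ranges of $d(x)$, the vectors with $d(x) \geq 4\lambda S$ contribute $O(SE/\lambda)$ to $\sum_x a(x)$.
The vectors with $a(x) \leq S^2/\lambda^2$ contribute at most $\sum_x q\,d(x) S/\lambda = qSE/\lambda$.
So, for a large constant $\lambda$, the remaining vectors contribute $\Omega(SE)$. Each contributes $O(S^2)$, and the lemma follows.
\end{proof}

\section{Cores} \label{sec:cores}

This section describes the structure inside one of the sets $L(x)$.
Let $W$ be a flat of a configuration $A$ and let $0 < \alpha \leq 1/2$.
An \emph{$\alpha$-core} of $W$ consists of a flat $C \subseteq W$ and the following objects in $W/C$:
\begin{itemize}
\item an additive subgroup $H$,
\item a set $X \subseteq A/C$ that lies in a coset of $H$ and has $|X| \geq \alpha|H|$, and
\item a clique $Q$ whose vectors are adjacent to every vector of $X$ and are linearly independent modulo $\spn{H \cup X}$.
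\end{itemize}
The \emph{size} of the core is $|H|$ and its \emph{order} is $|Q| + \dim\spn{H}$. The order is at least $\log_q |H|$.

\begin{lemma} \label{lem:lowrank}
There is a constant $\beta$ with the following property. If $b \geq 2$ and a flat $W$ contains $y$ elements of $A$, where $\dim W \leq \log_q y + b$, then $W$ has a $b^{-\beta}$-core of size at least $b^{-\beta}y$.
\end{lemma}

\begin{proof}
Let $Y = A \cap W$. While possible, contract a point of $Y$ that reduces $|Y|$ by less than $|Y|/(4b)$.
At least half of $Y$ would survive $\lceil b \rceil + 2$ such steps (or $4$ steps if $b < 3$), which the dimension does not allow. So the process stops with $|Y| \geq y/2$.
Now each point of $Y$ is the direction of at least $|Y|/(4b)$ edges of $Y$.
So $\Omega(|Y|^2/b)$ pairs in $Y$ have their difference in $Y$, and by the Cauchy--Schwarz inequality the energy of $Y$ is $\Omega(|Y|^3/b^2)$.
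Apply Theorem~\ref{thm:pfr} and take $Q = \emptyset$.
\end{proof}

The set $X$ in a core can be made nearly into a clique very cheaply.

\begin{lemma} \label{lem:fill}
There is a constant $\gamma_0$ with the following property.
Let $H$ be an additive subgroup and let $X \subseteq A$ lie in a coset of $H$, with $|X| \geq \alpha|H|$ and $\alpha \leq 1/2$. Let $0 < \delta \leq 1/4$.
Then there are a set $X' \subseteq X$ with $|X'| \geq \alpha^3|H|$ and a flat $C \subseteq \spn{X}$ with
\[ \dim C \leq \gamma_0 \left(\log(1/\alpha) + \log\log(1/\delta)\right) \]
such that, for each $x \in X'$, all but $(\delta/\alpha)|X'|$ vectors $y \in X'$ satisfy $x - y \in A + C$.
\end{lemma}

\begin{proof}
Choose a subgroup $H'$ of $H$, and the intersection $X'$ of $X$ with a coset of $H'$, to maximize $|X'|/|H'|^{1/2}$.
Then $|X'| \geq \alpha|H'|$ and $|H'| \geq \alpha^2|H|$.
Fix $x_0 \in X'$.
No coset of a subgroup of index $p$ in $H'$ contains more than $p^{-1/2}|X'|$ elements of $X' - x_0$. So the non-trivial Fourier coefficients of the uniform measure on $X' - x_0$ have modulus at most some $\lambda < 1$ that depends only on $p$.

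Start with $C = \spn{x_0}$. Let $B = H' \cap (A + C)$, and let $\xi \geq \alpha$ be its density in $H'$.
For a uniformly random $x \in X'$, Parseval's identity shows that the expected density of $B \cap (B + x - x_0)$ is at most $\xi^2 + \lambda\xi(1-\xi)$.
So adding a suitable $x$ to $C$ increases $\xi$ by at least $(1-\lambda)\xi(1-\xi)$.
After $O(\log(1/\alpha))$ such steps, $\xi \geq 3/4$.

Now let $N = H' \setminus B$ have density $\nu \leq 1/4$. For a random $z \in B$, the expected density of $N \cap (N + z)$ is at most $2\nu^2$.
Adding $z$ to $C$ gives a flat, which lies in $\spn{X}$ because $X' - x_0$ generates $H'$.
So each further step squares $2\nu$ or does better, and after $O(\log\log(1/\delta))$ steps we have $\nu \leq \delta$.
\end{proof}

Set $\gamma = \gamma_0 + 3$. The term involving $\gamma$ in the next lemma will pay for the use of Lemma~\ref{lem:fill}.

\begin{lemma} \label{lem:local}
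Let $L \subseteq A$ be a set of $O(S)$ vectors containing $\Omega(S^2)$ ordered adjacent pairs.
Then there are an integer $b \geq 2$ and flats $B \subseteq W$ such that
\begin{enumerate}[(i)]
\item $|B \cap L| = \Omega(S)$ and $\dim B \leq \log_q S + b$,
\item $\dim W \leq \log_q S + b^{O(1)}$, and
\item for some $\alpha \geq b^{-O(1)}$, the flat $W$ has an $\alpha$-core of size at least $b^{-O(1)}S$ and order at least $\log_q S + \gamma\log(b/\alpha) - O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-empty set $L' \subseteq L$ maximizing $e(L')/|L'|^{3/2}$. Let $n = |L'|$ and $\eta = e(L')/n^2$, so that $n = \Omega(S)$ and $\eta = \Omega(1)$.
Since $x^{3/2} + (1-x)^{3/2} \leq 1 - x(1-x)$ on $[0,1]$, every partition $(L_1, L_2)$ of $L'$ has at least $\eta|L_1||L_2|$ edges between its parts.
In particular, each vector of $L'$ has at least $\eta n/2$ neighbours in $L'$.

Let $B$ be a subspace of least dimension that contains at least $\eta^2 n/8$ vectors of $L'$. It is a flat.
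Let $Y = B \cap L'$ and $b = \max\{2, \lceil \dim B - \log_q S\rceil\}$, so that (i) holds.
Choose an integer constant $a_1$ that is large compared with $\beta$ and $\gamma$, and then a constant $a_2$ that is large compared with $a_1$.
If $b$ is bounded by a constant, we can take $W = H = B$, $X = Y$, $C = 0$ and $Q = \emptyset$. So assume that $b$ is large.

\begin{claim}
The lemma holds if $Y$ has energy at least $b^{-a_2}|Y|^3$.
\end{claim}

Theorem~\ref{thm:pfr} gives a subgroup $H$ of $B$ with $|H| \leq |Y|$, and a set $X_0 \subseteq Y$ in a coset of $H$ with $|X_0| \geq b^{-O(1)}|Y|$.
Let $d = \dim\spn{H \cup X_0}$. Then $d \geq \log_q S - O(\log b)$, so $\dim B - d \leq 2b$.

We choose sets $T_1, T_2, \ldots \subseteq L'$ one vector at a time. Each new vector must lie outside the span of $H \cup X_0$ and the vectors chosen before it.
As long as fewer than $\dim B - d$ vectors have been chosen, this forbids fewer than $\eta^2 n/8$ vectors of $L'$.
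Each $T_i$ will induce a connected graph, and all but $|X_0|/(4b)$ vectors of $L'$ will have a neighbour in it.

Start $T_i$ with a vector that has a neighbour in each earlier set; at least $n/2$ vectors have this property.
Given part of $T_i$, let $L_1$ be the set of vectors of $L'$ with a neighbour in it, and let $L_2 = L' \setminus L_1$.
Since $|L_1| \geq \eta n/2$, the forbidden vectors of $L_1$ send at most $\eta|L_1||L_2|/4$ edges to $L_2$.
So some allowed vector of $L_1$ has at least $\eta|L_2|/2$ neighbours in $L_2$, and we add it to $T_i$.
Thus each set is complete after at most $g = O(\log b)$ vectors, and we obtain $\lfloor(\dim B - d)/g\rfloor$ sets.

Let $W$ be the span of $B$ and these sets, and let $C$ be the span of the directions of the edges within each set.
In $W/C$ the sets become the vectors of a clique $Q$. At least half of $X_0$ is adjacent to all of $Q$; call this part $X$.
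We have a $b^{-O(1)}$-core of order at least
\[ d + (\dim B - d)/g - 2 \geq \log_q S + \Omega(b/\log b) - O(\log b), \]
which proves the claim.
\medskip

Now suppose that $Y$ has energy less than $b^{-a_2}|Y|^3$. Let $k = b^{a_1}$.
The set $Z$ of vectors of $L'$ with at least $\eta|Y|/4$ neighbours in $Y$ has size $\Omega(S)$.

Suppose first that $W = B + \spn{Z}$ has dimension at most $\dim B + k$.
There are $\Omega(S^2)$ adjacent pairs in $Z \times Y$. By the Cauchy--Schwarz inequality, the number of solutions of $z - y = z' - y'$ is at most the geometric mean of the energies of $Y$ and $Z$, which is $O(b^{-a_2/2}S^3)$.
So the adjacent pairs have $\Omega(b^{a_2/2}S)$ distinct differences, all in $A \cap W$.
Lemma~\ref{lem:lowrank} gives a $(2k)^{-\beta}$-core of size $\Omega(b^{a_2/2}(2k)^{-\beta}S)$, which satisfies (iii) by the choice of $a_2$.

Otherwise, there are $z_1, \ldots, z_k \in Z$ that are linearly independent modulo $B$. Let $W$ be the span of these vectors and $B$.
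Let $N_i$ be the set of neighbours of $z_i$ in $Y$, choose the vectors $y_i \in N_i$ independently and uniformly at random, and contract the vectors $z_i - y_i$.
This identifies the image of $W$ with $B$, and it puts each set $N_i - y_i$ into the configuration.
By the bound on the energy, two of these sets have expected intersection $O(b^{-a_2}S)$. So for some choice their union has size $\Omega(kS)$.
Lemma~\ref{lem:lowrank} gives a $b^{-\beta}$-core of size $\Omega(b^{a_1-\beta}S)$, which satisfies (iii) by the choice of $a_1$.
\end{proof}

\section{Cells} \label{sec:cells}

\begin{lemma} \label{lem:cells}
There are integers $s = \log_q S - O(1)$ and $b \geq 2$, and a family of $n_1 = \Omega(\tau\, r(A_1)/(bS^2))$ triples $(\hat Y_j, \hat B_j, W_j)$, such that
\begin{enumerate}[(i)]
\item the sets $\hat Y_j$ are disjoint subsets of $A_1$, each of size $2q^s$,
\item $\hat B_j$ and $W_j$ are flats of $A_1$ with $\hat Y_j \subseteq \hat B_j \subseteq W_j$,
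\item $\dim \hat B_j \leq s + b$ and $\dim W_j \leq s + b^{O(1)}$, and
\item $W_j$ satisfies Lemma~\ref{lem:local}(iii).
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$ given by Lemma~\ref{lem:links}, apply Lemma~\ref{lem:local} to $L(x)$ and add $x$ to both flats. Call the results $b_x$, $B_x$ and $W_x$.
Then $B_x$ contains both $z$ and $z - x$ for $\Omega(S)$ vectors $z \in N(x)$. Choose $s = \log_q S - O(1)$ so that there are always at least $8q^s$ such vectors.

Take a maximal family of disjoint sets of size $2q^s$, each contained in $A_1 \cap B_x$ for some $x$, and let $Z$ be its union.
By maximality, for each $x$ at least $4q^s$ of the pairs $\{z, z-x\}$ lie in $Z$.
So $e(Z) = \Omega(E)$.
Since $\tau\, r(A_1) \leq E$, applying \eqref{eq:edges} with a large constant $\lambda$ gives $|Z| = \Omega(E/S)$. Hence the family has $\Omega(\tau\, r(A_1)/S^2)$ members.
For some $i \geq 1$, a proportion at least $2^{-i}$ of them have $2^i \leq b_x < 2^{i+1}$. Keep these, and let $b$ be a large constant times $2^i$.
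\end{proof}

We call these triples \emph{cells}. Define
\[ \rho = \lceil r(A_1)/n_1 \rceil \qquad\text{and}\qquad \Lambda = \rho\, q^{\zeta b}, \]
where $\zeta$ is a large integer constant.
Then $\Lambda$ is large and exceeds $2q^{2b}$ and each of the quantities $b^{O(1)}$ above.
By Lemma~\ref{lem:chooseS} we have $\rho = O(b(S/S_0)^4)$, so
\begin{equation} \label{eq:Lambda}
\log\log\Lambda \leq \log b + \log(1 + \log(S/S_0)) + O(1).
\end{equation}

\subsection*{Pruning}

We next pass to a contraction in which every further contraction is expensive. This plays the role of the pruned matroids in \cite{Kapadia}.

Choose a flat $C_1$ of $A_1$, and a set $J$ of indices of cells, so that $A = A_1/C_1$ has positive rank and
\[ \frac{|Y| - q^s|J|}{r(A)}, \qquad\text{where } Y = \bigcup_{j \in J} \hat Y_j/C_1, \]
is as large as possible. This value is at least $q^s n_1/r(A_1)$.
Let $n = |J|$ and $B_j = \hat B_j/C_1$.

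Each set $\hat Y_j/C_1$ has at least $q^s$ elements lying in none of the others, or we could remove $j$. So $Y$ has a partition into sets $Y_j \subseteq B_j$ with
\[ q^s \leq |Y_j| \leq 2q^s \qquad\text{and}\qquad s \leq \dim B_j \leq s + b. \]
The numerator is at most $q^s n$, so $n/r(A) \geq n_1/r(A_1)$ and
\begin{equation} \label{eq:count}
\tau\, r(A) = O(bnS^2).
\end{equation}
Finally, maximality implies that every flat $F$ of $A$ satisfies
\begin{equation} \label{eq:pruned}
|Y| - |Y/F| \geq q^s \dim F/\rho.
\end{equation}
Until further notice we work in $A$.
For subspaces $P$ and $P'$, define the \emph{excess} and the \emph{gap} by
\[ \exc(P) = \dim P - s \qquad\text{and}\qquad \gap(P,P') = s - \dim(P \cap P'). \]

\subsection*{Crowded sets}

A set $G \subseteq J$ is \emph{$m$-crowded} if there is a subspace $P$ with $1 \leq \exc(P) + 1 \leq |G|/m$ that contains at least $q^s/2$ vectors of $Y_j$ for each $j \in G$.

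\begin{lemma} \label{lem:crowded}
If $m \geq \Lambda$, then any disjoint $m$-crowded sets have total size at most $n/m$.
\end{lemma}

\begin{proof}
Let the sets be $G_1, G_2, \ldots$, with subspaces $P_1, P_2, \ldots$ and total size $N$. There are at most $N/m$ of them.
Let $X$ be the union of the sets $Y_j \cap P_k$ with $j \in G_k$, so that $q^sN/2 \leq |X| \leq 2q^sN$. Let $\sigma = mq^s/100$.

We contract one vector at a time, replacing $X$ and the subspaces by their images. A step is allowed if the vector is non-zero, lies in $X \cap P_k$ for some $k$ with $\dim P_k \geq s$, and reduces $|X|$ by less than $\sigma$.
There are at most $\sum_k (\exc(P_k) + 1) \leq N/m$ steps, so $|X|$ falls by at most $q^sN/100$.
When no step is possible, the subspaces of dimension less than $s$ contain at most $q^sN/m$ vectors in all.
So at least $q^sN/4$ vectors of $X$ span points whose contraction would reduce $|X|$ by at least $\sigma$. Hence $e(X) \geq \sigma q^sN/(4q)$.

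Apply \eqref{eq:edges} with $\lambda = \sigma/(16qS) = \Omega(m)$. Its first term is at most half of this lower bound, so \eqref{eq:count} gives $\sigma q^sN = O(bnS^2/m^2)$. Thus $N = O(bn/m^3) \leq n/m$.
\end{proof}

\begin{lemma} \label{lem:private}
Suppose that $G \subseteq J$ has no $m$-crowded subset, and let $P$ be a subspace with $1 \leq \exc(P) + 1 \leq |G|/(4m)$. Write $U_j = B_j \cap P$.
Then there are a set $I \subseteq G$ with $|I| \geq |G|/(4m)$ and vectors $x_j \in B_j$, for $j \in I$, that are linearly independent modulo $P$ and are such that $Y_j$ has density at least $q^{-b}/2$ in $x_j + U_j$.
\end{lemma}

\begin{proof}
Choose $I$ and the vectors maximally subject to the last two conditions, and let $P'$ be the span of $P$ and these vectors.
For $j \in G \setminus I$, each coset of $U_j$ in $B_j$ in which $Y_j$ has density at least $q^{-b}/2$ lies in $P'$. The other cosets contain at most $q^s/2$ vectors of $Y_j$.
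So if $|I| < |G|/(4m)$, then $P'$ shows that $G \setminus I$ is $m$-crowded.
\end{proof}

\section{Overlapping cells} \label{sec:overlaps}

We show here that a typical cell either has large intersection with many other cells, or nearly lies in a subspace of small excess that nearly contains many others.

\subsection*{Regions}

The remarks in this subsection hold for any values of $s$ and $b$.
We have $\exc(P + P') = \exc(P) + \exc(P') + \gap(P,P')$. Moreover, if $\exc(B) \leq b$, then
\begin{equation} \label{eq:triangle}
\gap(P,P') \leq \gap(B,P) + \gap(B,P') + b.
\end{equation}

A \emph{region} is a subspace $P$ of non-negative excess, together with an integer $\kappa(P) \geq b$ called its \emph{credit}. Its \emph{cost} is $\exc(P) + 10\kappa(P)$.
Two regions can be \emph{merged} if their gap is at most ten times the smaller credit. Merging replaces them by their sum, which receives the larger credit, and it does not increase the total cost.
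If no two regions in a family can be merged, then \eqref{eq:triangle} shows that, for each $B$ with $\exc(B) \leq b$ and each $d \geq 0$,
\begin{equation} \label{eq:unique}
\text{at most one region satisfies } \gap(B,P) \leq d \leq 3\kappa(P).
\end{equation}
A region $P$ is \emph{close} to $B$ if $\gap(B,P) \leq \kappa(P)$. By \eqref{eq:unique}, the regions close to $B$ have distinct gaps from it.

We build regions by random sampling, using the following fact.
If each trial in a process succeeds with conditional probability at least $\pi$, and at most $k$ trials can succeed, then the expected number of trials is at most $k/\pi$.

\subsection*{Covering the cells}

For an integer $m \geq \Lambda$, define $c(m) = 100\rho(6m^4 + 8)$. Note that $c(m) \leq m^6$.

\begin{theorem} \label{thm:overlap}
Let $m \geq \Lambda$ and $c = c(m)$, and suppose that $c \leq s$.
There is a family $\mathcal{P}$ of subspaces of non-negative excess, with $\sum_{P \in \mathcal{P}}(\exc(P) + 1) \leq nq^{-c/30}$, such that all but $nq^{-c/30}$ indices $j \in J$ satisfy one of the following:
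\begin{enumerate}[(i)]
\item $\gap(B_j, B_k) \leq c$ for at least $3m^4$ indices $k \in J$, or
\item $\gap(B_j, P) \leq c$ for some $P \in \mathcal{P}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each integer $i$ with $c < i \leq s$, form a set $J_i$ by including each member of $J$ independently with probability $\pi_i = q^{-i/10}$.
Let $N_i(j)$ be the set of $k \in J$ with $\gap(B_j, B_k) \leq i$.

\begin{claim} \label{clm:reveal}
For each $j$ and $i$ there are a sum $T_{j,i}$ of spaces $B_k$ with $k \in J_i \cap N_i(j)$, and a set $R_{j,i} \subseteq J$ of expected size $O(i^2/\pi_i^3)$, with the following property.
If $k, k' \in N_i(j)$, $y \in Y_k$, $y' \in Y_{k'}$ and $y - y' \in B_j$, and if none of $y$, $y'$ and $y - y'$ lies in $T_{j,i}$, then $k, k' \in R_{j,i}$.
\end{claim}

Start with $T = 0$. To \emph{examine} an index $k \in N_i(j)$ is to reveal whether $k \in J_i$ and, if so, to add $B_k$ to $T$.

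In the first phase, while there are unexamined $k, k' \in N_i(j)$, possibly equal, such that $Y_k - Y_{k'}$ meets $B_j \setminus T$, we examine both.
With probability at least $\pi_i^2$ both are in $J_i$. In that case $\dim(B_j \cap T)$ increases and becomes at least $s - i$, which can happen at most $i + b + 1$ times.

In the second phase, we take in turn each $k$ examined in the first phase. While there is an unexamined $k' \in N_i(j)$ such that $Y_{k'}$ meets $(B_j + B_k) \setminus T$, we examine it.
If $k' \in J_i$, then $\dim((B_j + B_k) \cap T)$ increases and becomes at least $s - i$. This can happen at most $2i + 2b + 1$ times for each $k$.

Let $T_{j,i}$ be the final value of $T$, and let $R_{j,i}$ be the set of examined indices. Its expected size is as claimed.
Given $k$ and $k'$ as in the statement, one of them was examined in the first phase, and hence the other was examined by the end of the second. This proves (\ref{clm:reveal}).
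\medskip

For each $i$ and each $k \in J_i$, make $B_k$ a region with credit $i$. The expected total cost is at most $nq^{-c/20}$.
Call $j$ \emph{unlucky} if $|R_{j,i}| > q^{2i/5}$ for some $i$. This has probability at most $\sum_{i > c} O(i^2)q^{-i/10} \leq q^{-c/20}$.
So we may fix the sets $J_i$ so that the total cost and the number of unlucky indices are both at most $3nq^{-c/20}$.

For $j \in J$ and an integer $e$ with $c < e \leq s$, give the pair $(j,e)$ weight $e^{-2}$. Call it \emph{satisfied} if some region $P$ has $\kappa(P) \geq e$ and $\gap(B_j,P) < e$.
Perform the following two operations for as long as possible.
The first is to merge two regions.
The second is to replace a region $P$ by a larger space $P + B_k$ with the same credit, provided that the newly satisfied pairs have total weight at least $q^{c/20}$ times the increase in cost.
Satisfied pairs stay satisfied and the total weight is at most $n$. So the resulting family $\mathcal{P}$ has cost at most $4nq^{-c/20}$, which is small enough.

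Let $J'$ be the set of indices that satisfy neither (i) nor (ii) and are not unlucky. It suffices to show that $|J'| \leq nq^{-c/10}$.
Let $h = c/100$. For $j \in J'$, let $F_j$ be the span of $h$ independent uniformly random vectors of $Y_j$. Since $|Y_j| \geq q^s$, for any set $\Sigma$ we have
\begin{equation} \label{eq:random}
\Pr(\text{a non-trivial combination of these vectors is in } \Sigma) \leq q^{h-s}|\Sigma \cap B_j|.
\end{equation}
An \emph{incidence} of $j$ is a pair $(y, P)$ such that $P$ is close to $B_j$, the vector $y$ lies in $(P + F_j) \setminus P$, and $y \in Y_k$ for some $k$ with $\gap(B_k, P) \leq 3\kappa(P)$.

\begin{claim} \label{clm:incidences}
The expected number of incidences exceeds $q^s$ for at most $nq^{-c/10}$ indices $j \in J'$.
\end{claim}

Fix $k$ and $P$, and let $d = \max\{0, \gap(B_k,P)\}$. Consider $j \in J'$ with $P$ close to $B_j$, and let $e_j = \gap(B_j,P) > c$.
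If $d > 0$, then $Y_k$ has at most $q^{s-d+h}$ vectors in $P + F_j$. In all cases, by \eqref{eq:random}, the expected number in $(P + F_j) \setminus P$ is at most $2q^{s+h-e_j}$.
So this expectation is at most $2q^{s+h-d/2-e_j/2}$.

The expectation is zero unless $B_j$ meets $P + B_k$ in a larger space than it meets $P$.
In that case, replacing $P$ by $P + B_k$ would satisfy the pair $(j,e_j)$, which is now unsatisfied by \eqref{eq:unique}.
The replacement would cost at most $b + d$. So the sum of $e_j^{-2}$ over these $j$ is at most $q^{c/20}(b+d)$, and the sum of $q^{-e_j/2}$ is at most $q^{-c/5}(b+d)$.

For fixed $k$, by \eqref{eq:unique}, each value of $d$ arises from at most one region with $\gap(B_k,P) \leq 3\kappa(P)$.
Summing over $d$ and $k$, the expected total number of incidences is $O(bnq^{s+h-c/5}) \leq nq^{s-c/10}$. This proves (\ref{clm:incidences}).
\medskip

Suppose that $|J'| > nq^{-c/10}$, and choose $j \in J'$ whose expected number of incidences is at most $q^s$.
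Define the \emph{level} of a vector $y \in Y_k$ to be $\gap(B_j,B_k)$.
Call a pair $(y,y') \in Y_k \times Y_{k'}$ \emph{stray} if $y$ has level $i > c$, both $k$ and $k'$ lie in $R_{j,i}$, and $y - y' \in F_j \setminus \{0\}$.
For given $k$ and $k'$, at most $2q^s \cdot q^{s-i}$ pairs have their difference in $B_j$. So, by \eqref{eq:random}, the expected number of stray pairs is at most
\[ \sum_{i > c} q^{4i/5} \cdot 2q^{s+h-i} \leq q^s. \]
The regions close to $B_j$ have distinct gaps from it, all greater than $c$. So with probability at least $1 - 3q^{h-c}$, the space $F_j$ has dimension $h$ and meets each of them only in zero.
Fix such an $F = F_j$ for which the number of stray pairs plus twice the number of incidences is at most $6q^s$.

We now bound $|Y| - |Y/F|$. The coset $F$ itself contributes less than $q^s$.
In every other coset of $F$ that meets $Y$, choose a vector $y'$ of $Y$ of least level. We must count the remaining vectors $y \in Y$.
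Since (i) fails, fewer than $6m^4q^s$ of them have level at most $c$.

Let $y$ have level $i > c$. By \eqref{eq:unique}, either $T_{j,i}$ is zero, or it lies in a region $P$ that is close to $B_j$ and has $\kappa(P) \geq i$. In both cases $y - y' \notin T_{j,i}$.
If neither $y$ nor $y'$ lies in $T_{j,i}$, then $(y,y')$ is stray by (\ref{clm:reveal}).
Otherwise one of them lies in $P$ and, by \eqref{eq:triangle}, the other forms an incidence with $P$.
Each incidence arises at most twice, because a coset of $F$ has at most one vector in $P$.
Therefore
\[ |Y| - |Y/F| < (6m^4 + 8)q^s = q^s h/\rho, \]
contradicting \eqref{eq:pruned}.
\end{proof}

\section{Partial crowns} \label{sec:crowns}

In the second outcome of Theorem~\ref{thm:overlap}, the cells near a subspace $P$ need not be near one another. We first show how to bring them together by contracting.

\subsection*{Collapsing a region}

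Fix a subspace $P$, a set $I$, and cosets $x_j + U_j$ as in Lemma~\ref{lem:private}. Let $R = \exc(P) + 1$ and $\theta = 1/(8b+8)$.

A \emph{state} is a pair $(C, I')$, where $I'$ is a non-empty subset of $I$ and $C$ is a flat of $A$ contained in $P + \spn{x_j : j \in I \setminus I'}$.
The vectors $x_j$ with $j \in I'$ are then independent modulo $P + C$.

A \emph{handle} for $j \in I'$ is a subspace $E_j$ of $U_j/C$ with a probability measure $\nu_j$, in which each proper subspace of codimension $k$ has measure at most $\min\{1-\theta, q^{b+2-k}\}$.
The handle is \emph{free} if $\nu_j$ is supported on $A/C$.
It is \emph{paid} if there is an element $x$ of $A/C$ in $(x_j + U_j)/C$ such that $x + z \in A/C$ for every $z$ in the support of $\nu_j$.
Under further contraction, the image of a free or paid handle is again one.

Every subspace $E$ of $U_j/C$ contains a paid handle of codimension at most $b+2$.
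To see this, take a coset of $E$ in $(x_j + U_j)/C$ in which $A/C$ has density at least $q^{-b-1}$. Apply Lemma~\ref{lem:round}, and translate the resulting set by one of its elements.

\begin{lemma} \label{lem:collapse}
Let $c \geq \Lambda$ be an integer, and let $(C,I')$ be a state in which each $j \in I'$ has a handle of dimension at least $s - c/2$. Let
\[ \mu_0 = \frac{c|I'|}{16(R+c)}. \]
Suppose that either all the handles are free and $\mu_0 \geq 1$, or all are paid and $\mu_0 \geq c$.
Then there are a number $\mu \geq \mu_0$ and a state $(C'', I'')$ with $C'' \supseteq C$ and $I'' \subseteq I'$, such that $|I''| \geq |I'|\mu_0/(8\mu)$ and $I''$ has a partition into groups with the following properties.
Each group has at least $\mu$ members, and the images modulo $C''$ of any two handles in a group, possibly equal, meet in dimension at least $s - 15c$.
\end{lemma}

\begin{proof}
If $c \geq s$, take a single group and $\mu = |I'|$. So assume that $c < s$.
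In this proof, excesses, gaps and regions are defined with $s - c$ in place of $s$ and $2c$ in place of $b$.

Consider the states $(C'', I^*)$ with $C'' \supseteq C$ and $I^* \subseteq I'$ in which the image of each handle has positive excess. We write $E_j$ for this image and call its excess the \emph{weight} of $j$. Weights are at most $2c$.
Let $w$ be the total weight. Given a partition of $I^*$, let $x$ be the sum over its parts of the excess of the span of the handles in that part.
Choose the state and the partition to maximize $w^2/x$, and set $\mu = w/(8x)$.

The initial state, with one part, has total weight $w_0 \geq c|I'|/2$ and has $x \leq R + c$. Also $w \leq w_0$. Hence
\begin{equation} \label{eq:mu}
\mu \geq \mu_0 w_0/w \geq \mu_0.
\end{equation}

\begin{claim} \label{clm:multiplicity}
Each non-zero vector $z$ in the support of $\nu_j$ lies in at least $2\mu$ of the handles.
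\end{claim}

If the handle is free, contract $z$. If it is paid, contract the two elements that witness this for $z$, and remove $j$. The effect on $P/C''$ is the same in both cases.
Then remove the indices of weight zero.
This reduces $x$ by at least one, so by maximality it reduces $w$ by at least $w/(2x) = 4\mu$.
Each handle containing $z$ loses one unit of weight, and in the paid case the removal of $j$ loses at most $2c \leq 2\mu$ more. This proves (\ref{clm:multiplicity}).
\medskip

Call $j, k \in I^*$ \emph{neighbours} if $\gap(E_j,E_k) \leq 2c$, and call $j$ \emph{popular} if it has at least $\mu$ neighbours.

\begin{claim} \label{clm:popular}
The popular indices have total weight at least $w/2$.
\end{claim}

For each $i$ with $2c < i \leq s$, sample each member of $I^*$ independently with probability $\pi_i = q^{-i/2}/\mu$, and make each sampled handle a region of credit $i$. Merge regions for as long as possible.
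Since $|I^*| \leq w = 8\mu x$, the total cost is less than $x/16$ with probability at least $3/4$.

Fix an index $j$ that is not popular.
For each $i$, start with $T_i = 0$. While there is an unexamined $k$ with $\gap(E_j,E_k) \leq i$ and $E_j \cap E_k \not\subseteq T_i$, examine whether $k$ is in the $i$th sample and, if so, add $E_k$ to $T_i$.
At most $i + 2c + 1$ trials can succeed. So the number $t_i$ of examined indices has expectation at most $(i + 2c + 1)/\pi_i$.
By Markov's inequality, with probability at least $19/20$ we have
\begin{equation} \label{eq:few}
\sum_{i > 2c} t_i\, q^{b+2-i} < \theta\mu/2.
\end{equation}
By \eqref{eq:unique}, each non-zero $T_i$ lies in a region close to $E_j$.

Suppose that no region contains $E_j$.
By \eqref{eq:unique}, at most one region has gap at most $2c$ from $E_j$, and the other close regions have distinct gaps greater than $2c$.
So the non-zero vectors of $E_j$ outside all close regions have $\nu_j$-measure at least $\theta - \sum_{e > 2c} q^{b+2-e} \geq \theta/2$.
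By (\ref{clm:multiplicity}), each such vector in the support lies in at least $\mu$ handles $E_k$ for which $i = \gap(E_j,E_k) > 2c$.
Each such $k$ was examined for that value of $i$, and $\nu_j(E_j \cap E_k) \leq q^{b+2-i}$. So \eqref{eq:few} fails.

Thus $E_j$ lies in a region with probability at least $19/20$.
If the claim is false, we can therefore choose the samples so that handles of total weight at least $w/4$ lie in regions of total cost less than $x/16$.
Keeping only these indices, and partitioning them by region, increases $w^2/x$. This proves (\ref{clm:popular}).
\medskip

Choose a maximal set of popular indices whose sets of neighbours are disjoint, and make each of these sets a group.
Add each remaining popular index to a group that contains one of its neighbours, and let $I''$ be the union of the groups.
By \eqref{eq:triangle}, two handles in a group have gap at most $14c$.
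Finally, \eqref{eq:mu} gives $|I''| \geq w/(4c) \geq |I'|\mu_0/(8\mu)$.
\end{proof}

\subsection*{Batches}

We now return to $A_1$, in which the flats $W_j$ are intact. Recall that $\dim W_j \leq s + \Lambda$.

A \emph{batch} for $j$ of \emph{size} $\mu$ and \emph{gap} $c$ consists of a flat $C \supseteq C_1$ of $A_1$ and at least $\mu$ cosets $x_i + U_i$ such that
\begin{itemize}
\item $A_1$ has density at least $1/\Lambda$ in each coset,
\item the vectors $x_i$ are linearly independent modulo $W_j + C + \sum_i U_i$, and
\item each $U_i/C$ meets $W_j/C$ in dimension at least $s - c$.
\end{itemize}
We call $j$ \emph{$m$-good} if it has a non-empty sequence of batches with flats $C^1 \subseteq \cdots \subseteq C^u$, sizes $\mu_1, \ldots, \mu_u$ and gaps $c_1, \ldots, c_u$ such that
\[ \mu_1 \geq m, \quad c_1 \leq m^{11}, \quad \mu_{k+1} \geq 5\mu_k, \quad c_{k+1} \leq \mu_k^{11}, \quad \dim(C^u/C_1) \leq \mu_u^{11}. \]

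\begin{lemma} \label{lem:good}
If $m \geq \Lambda$ and $c(m) \leq s$, then all but at most $2n/m$ members of $J$ are $m$-good.
\end{lemma}

\begin{proof}
Suppose not, and let $c = c(m)$. By Lemma~\ref{lem:crowded}, there is a set $J'$ of more than $n/m$ indices that are not $m$-good and that has no $m$-crowded subset.

We find batches in $A$ and lift them to $A_1$. A coset from Lemma~\ref{lem:private} has a preimage in $\hat B_j$ that is at most $q^b$ times as large, and $A_1$ has density at least $q^{-2b}/2 \geq 1/\Lambda$ in this preimage.

Suppose first that at least $n/(3m)$ members of $J'$ satisfy Theorem~\ref{thm:overlap}(i). Then some $B_k$ has gap at most $c$ from each member of a set $G \subseteq J'$ of size at least $m^3$.
Choose $j \in G$ and apply Lemma~\ref{lem:private} with $P = B_j$. We obtain at least $m^2/4$ cosets.
After discarding at most $\Lambda$ of them, they are independent modulo $W_j/C_1$.
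By \eqref{eq:triangle}, they give a batch for $j$ with flat $C_1$, size $m$ and gap $2c + b$. So $j$ is $m$-good, a contradiction.

Hence at least $n/(3m)$ members of $J'$ satisfy Theorem~\ref{thm:overlap}(ii).
So there are a subspace $P$, with $R = \exc(P) + 1$, and a set $G \subseteq J'$ with $|G| \geq Rq^{c/30}/(3m)$, such that $\gap(B_j,P) \leq c$ for all $j \in G$.
Lemma~\ref{lem:private} gives a set $I$ of size $N \geq Rq^{c/40}$.

In the state $(0,I)$, each index has a paid handle of dimension at least $s - 2c$. Apply Lemma~\ref{lem:collapse} with the parameter $g_1 = 4c$.
Here $\mu_0 \geq q^{c/40}/32$. So the lemma gives a number $\mu_1 \geq q^{c/40}/32$, and at least $N/\mu_1$ indices in groups of size at least $\mu_1$.

We next make the handles free.
Form disjoint pairs $(j,k)$ within the groups, leaving at most one member of each group unpaired.
For each pair, choose a paid handle for $k$ inside $E_j \cap E_k$, contract its element $x$, and remove $k$.
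The contracted elements are independent modulo the image of $P$. So that image is unaffected, and the chosen handle becomes a free handle for $j$, of dimension at least $s - 16g_1$.
Keep only the first members of the pairs. There are at least $N/\mu_1^2$ of them.

Suppose that after $k$ applications of Lemma~\ref{lem:collapse} we have at least $N/\mu_k^2$ indices with free handles of dimension at least $s - 16g_k$, where $16g_k \leq \mu_k^5/2$.
If $\mu_k^{10} \geq N$, stop and let $u = k$.
Otherwise apply the lemma again with the parameter $g_{k+1} = \mu_k^5$, where we may assume that $\mu_k$ is an integer by rounding it up. This time
\[ \mu_0 \geq \frac{1}{32}\min\left\{\frac{\mu_k^3 N}{R},\ \frac{N}{\mu_k^2}\right\} \geq \mu_k^2. \]
So we obtain $\mu_{k+1} \geq \mu_k^2$ and at least $N/(\mu_k^2\mu_{k+1}) \geq N/\mu_{k+1}^2$ indices, and the hypothesis is restored.
Since $\mu_k \leq N$, the process stops.

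Let $j$ be an index that survives to the end. The group containing $j$ after the $k$th application supplies at least $\mu_k$ cosets $x_i + U_i$, independent modulo $P$ and the current flat.
Since $W_j/C_1$ meets $P$ in dimension at least $s - c$, discarding at most $\Lambda + c \leq \mu_k/2$ of them makes them independent modulo $W_j/C_1$ as well.
So we have a batch for $j$ of size $\mu_k/2$ and gap $15g_k$.
The flats of these batches are nested. The last of them, as a flat of $A$, has dimension at most $N + R + 15g_u \leq 17\mu_u^{10}$.
So $j$ is $m$-good, a contradiction.
\end{proof}

\subsection*{Combining batches}

A \emph{partial crown} of length $T$ on a subspace $W$ is a sequence of cosets $y_1 + U_1, \ldots, y_T + U_T$ such that each $U_i$ is a subspace of $W$, the vectors $y_i$ are linearly independent modulo $W$, and the configuration has density at least $1/\Lambda$ in each coset.
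If $C$ is a flat with $C \cap W = 0$, we identify $W$ with $W/C$.

\begin{lemma} \label{lem:extend}
Let $C^*$ be a flat of $A_1$ with $C^* \cap W_j = 0$, such that $A_1/C^*$ has a partial crown of length $T$ on $W_j$.
Suppose that $j$ has a batch with flat $C$, size $\mu$ and gap $c$, where $\dim(C + C^*) \leq \dim C + d$.
Then there is a flat $C^{**}$ with $C^* \subseteq C^{**} \subseteq C + C^*$ and $C^{**} \cap W_j = 0$, such that in $A_1/C^{**}$ the partial crown extends by at least $\mu - T - d$ cosets whose codimension in $W_j$ is at most $2(\Lambda + c + d) + T$.
\end{lemma}

\begin{proof}
Let $W^+$ be the span of $W_j$ and $y_1, \ldots, y_T$.
Form $C^{**}$ by adding to $C^*$ a maximal subset of $A_1 \cap C$ that is linearly independent modulo $W^+ + C^*$.
The partial crown survives in $A_1/C^{**}$, and $C \subseteq W^+ + C^{**}$.
So $N = (C + C^*)/C^{**}$ is a subspace of $W^+$.

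Modulo $C + C^*$, each $U_i$ of the batch meets $W_j$ in dimension at least $s - c - d$.
In particular $W^+/N$ has dimension at least $s - c - d$, so $\dim N \leq \Lambda + c + d + T$.
It follows that, modulo $C^{**}$, the space $U_i' = U_i \cap W_j$ has dimension at least $s - c - d - \dim N$. This gives the bound on its codimension.

Inside the image of $x_i + U_i$, choose a coset of $U_i'$ in which $A_1/C^{**}$ has density at least $1/\Lambda$.
These cosets are independent modulo $W_j + C$. So after discarding at most $T + d$ of them, they are independent modulo $W^+ + C + C^*$.
\end{proof}

\begin{theorem} \label{thm:crown}
There are an index $j \in J$ and a flat $C$ of $A_1$ with $C \cap W_j = 0$, such that $A_1/C$ has a partial crown of some length $T \geq 0$ on $W_j$ in which
\begin{equation} \label{eq:crown}
\dim W_j - \dim U_i \leq (\Lambda i)^{140} \ \text{ for all } i, \quad\text{and}\quad \dim W_j \leq (\Lambda(T+1))^{140}.
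\end{equation}
\end{theorem}

\begin{proof}
Since $\Lambda > 4$, Lemma~\ref{lem:good} gives an index $j$ that is $m$-good for every power of two $m \geq \Lambda$ with $c(m) \leq s$.

We build the partial crown in rounds, starting with $T = 0$ and $C^* = 0$.
At the start of each round, $C^*$ lies in a flat that contains $C_1$ with codimension $d \leq (2T)^{11}$.
Let $m$ be the least power of two that is at least $\max\{\Lambda, 4(T+d)\}$, so that $m \leq (\Lambda(T+1))^{12}$.
If $c(m) > s$, then $\dim W_j \leq m^6 + \Lambda$ and we stop.

Otherwise, apply Lemma~\ref{lem:extend} in turn to the batches showing that $j$ is $m$-good. Their flats are nested and contain $C_1$, so the same $d$ serves for all of them.
Since $\mu_1 \geq m$ and $\mu_{k+1} \geq 5\mu_k$, when we reach the $k$th batch the current length $T$ satisfies $T + d \leq \mu_k/2$. So we can add $\lceil\mu_k/2\rceil$ cosets from it.
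At that moment $c_k \leq m^{11}$ if $k = 1$, and $c_k \leq (2T)^{11}$ otherwise. Thus the new cosets have codimension at most $(\Lambda(T+1))^{140}$, and their indices exceed $T$.

The round increases $d$ by at most $\mu_u^{11}$ and increases $T$ by at least $\mu_u/2$, so the bound on $d$ is maintained. As $T$ increases, the process ends.
\end{proof}

\section{The extremal function}

Contracting a vector $u$ from a coset of a partial crown on $W$ leaves $W$ intact, and it makes $x, y \in W$ adjacent whenever $u + x - y$ is in the configuration.
The next lemma shows that such contractions can make almost all pairs in a fairly large set adjacent.
Its proof is by dependent random choice, in the form called sifting by Kelley and Meka \cite{KelleyMeka}.

\begin{lemma} \label{lem:sift}
Let $U$ be a subspace, let $X$ be a non-empty subset of a coset of $U$, and let $a$ be a positive integer.
Let $Z_1, \ldots, Z_{a\Lambda}$ be subsets of cosets of $U$, each of density at least $1/\Lambda$.
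Then there are a set $X' \subseteq X$ with $|X'| \geq \Lambda^{-a}|X|/2$ and vectors $u_i \in Z_i$ such that, for all but $2e^{-a}|X'|^2$ ordered pairs $(x,y)$ in $X'$, we have $u_i + x - y \in Z_i$ for some $i$.
\end{lemma}

\begin{proof}
By passing to subsets, we may assume that the sets $Z_i$ all have the same density $\alpha \geq 1/\Lambda$.
For $v \in U$, let $\phi_i(v) = |Z_i \cap (Z_i - v)|/|Z_i|$, and let $\phi(v)$ be the average of these numbers.
Choose each $u_i \in Z_i$ uniformly at random.
Independently, repeat the following $a$ times: choose a random $i$ and a random translate of $Z_i$ in the coset containing $X$. Let $X'$ be the intersection of $X$ with these translates.

Then $\mathbb{E}|X'|^2 \geq \alpha^{2a}|X|^2$.
Fix a pair $(x,y)$ and let $\phi = \phi(x-y)$. The pair lies in $X'$ with probability $(\alpha\phi)^a$, and it fails the condition with probability at most $e^{-a\Lambda\phi}$.
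The product is at most $(\alpha/(e\Lambda))^a \leq \alpha^{2a}e^{-a}$.
So, if $\xi$ is the number of failing pairs in $X'$, then for some outcome $|X'|^2 - e^a\xi/2 \geq \alpha^{2a}|X|^2/2$. This outcome is as required.
\end{proof}

For $k \geq 0$, let $\Delta_k = (2^k\Lambda)^{425}$, and set $\delta = \Delta_1^{-6}/2$.

\begin{lemma} \label{lem:clique}
Let $A$ be a configuration with a partial crown on a subspace $W$ that satisfies \eqref{eq:crown}, and let $C \subseteq W$ be a flat.
Let $X \subseteq W$ have size at least $q^{\dim W - \Lambda}$. Suppose that, for each $x \in X$, all but $\delta|X|$ vectors $y \in X$ satisfy $x - y \in A + C$.
Then there are a flat $C'$ with $C' \cap W = 0$ and sets $Z \subseteq X' \subseteq X$ such that $|X'| \geq |X|/2$, $\aff(Z) = \aff(X')$ and $Z - Z \subseteq A + C + C'$.
\end{lemma}

\begin{proof}
Divide the cosets into consecutive blocks, where block $k \geq 1$ has $2^k\Lambda^2$ cosets, and ignore an incomplete final block.
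We will form $C'$ from at most one element of $A$ in each coset, which ensures that $C' \cap W = 0$.
In this proof, two vectors are called adjacent if their difference lies in $A + C + C'$ for the current $C'$.
Call a set $X \subseteq W$ \emph{$k$-ready} if
\begin{enumerate}[(a)]
\item $|X| \geq q^{\dim W - \Delta_k}$,
\item $X$ is $\Delta_k^{-2}$-round, and
\item each vector of $X$ is non-adjacent to at most $\Delta_{k+1}^{-6}|X|$ vectors of $X$.
\end{enumerate}
By Lemma~\ref{lem:round}, the given set has a $0$-ready subset of at least half its size. So it suffices to prove the following statement, which we do by downward induction on $k$.

\begin{claim}
Suppose that $X$ is $k$-ready and no block after the $k$th has been used. Then, using only later blocks, we can enlarge $C'$ so that $X$ contains a clique with affine span $\aff(X)$.
\end{claim}

Write $\Delta = \Delta_{k+1}$ and $a = 2^{k+1}\Lambda$. We first choose a set $X_2 \subseteq X$.

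If there is no block $k+1$, then $\dim W \leq \Delta$ by \eqref{eq:crown}, and we let $X_2$ be a single vector of $X$.

Otherwise, let $U$ be the intersection of the subspaces $U_i$ in block $k+1$. By \eqref{eq:crown}, its codimension in $W$ is at most $\Delta/4$.
Pass to a densest coset of $U$ for $X$, and within each coset of the block. Apply Lemma~\ref{lem:sift}, and add the vectors $u_i$ to $C'$.
We obtain a subset of $X$ of size at least $4q^{\dim W - \Delta}$ in which the proportion of non-adjacent pairs is at most $2e^{-a}$.
By Lemma~\ref{lem:round}, it has a $\frac{1}{8\Delta}$-round subset $X_2$ of at least half its size.

In both cases, $d = \dim\aff(X) - \dim\aff(X_2)$ is at most $\Delta$.
We choose $v_1, \ldots, v_d \in X$ in turn so that each $v_i$ lies outside the affine span of $X_2$ and the earlier choices, is adjacent to the earlier choices, and is non-adjacent to at most $\Delta^{-3}|X_2|$ vectors of $X_2$.
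By (b), a proportion at least $\Delta^{-2}$ of $X$ meets the first requirement. By (c), the second and third requirements exclude proportions at most $\Delta^{-5}$ and $\Delta^{-3}$. So the choice is possible.
If $X_2$ is a single vector, we are done.

Otherwise, remove from $X_2$ the vectors that are non-adjacent to some $v_i$, and those that are non-adjacent to more than $e^{-a/2}|X_2|$ vectors of $X_2$.
This removes a proportion at most $\Delta^{-2} + 8e^{-a/2} \leq 2\Delta^{-2}$.
So the remaining set has affine span $\aff(X_2)$ and is $\Delta^{-2}$-round. Since $\Lambda$ is large, $2e^{-a/2} \leq \Delta_{k+2}^{-6}$, and the set is $(k+1)$-ready.
By induction it contains a spanning clique, to which we add $v_1, \ldots, v_d$.
\end{proof}

We can now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $\omega(A_0) \geq \log_q D - O(1)$ when $D$ is large.
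Take $j$ and the flat given by Theorem~\ref{thm:crown}.
By Lemma~\ref{lem:cells}, the flat $W_j$ has an $\alpha$-core with $\alpha \geq b^{-O(1)}$, with size at least $b^{-O(1)}S$, and with order at least
\[ \log_q S + \gamma\log(b/\alpha) - O(1). \]
Contract both the flat of Theorem~\ref{thm:crown} and the flat of the core, and let $W$ be the image of $W_j$.
The first flat meets $W_j$ only in zero and the second lies in $W_j$. So $W$ contains the objects $H$, $X$ and $Q$ of the core, and it carries a partial crown satisfying \eqref{eq:crown}.

Apply Lemma~\ref{lem:fill} with $\alpha\delta$ in place of $\delta$. It gives a flat $C \subseteq W$ and a subset of $X$ of size at least $\alpha^3|H| \geq q^{\dim W - \Lambda}$, to which Lemma~\ref{lem:clique} applies.
We obtain $C'$ and $Z \subseteq X' \subseteq X$ with $|X'| \geq \alpha^3|H|/2$.
The group generated by $X' - X'$ has index at most $2/\alpha^3$ in $H$, so
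\[ \dim\aff(Z) = \dim\aff(X') \geq \dim\spn{H} - 3\log(1/\alpha) - 1. \]

The image of $Z \cup Q$ modulo $C + C'$ is a clique, and its dimension is at least $\dim\aff(Z) + |Q| - \dim C$.
Since $\alpha\delta \geq \Lambda^{-O(1)}$, Lemma~\ref{lem:fill} and \eqref{eq:Lambda} give
\[ \dim C \leq \gamma_0\log(b/\alpha) + \gamma_0\log(1 + \log(S/S_0)) + O(1). \]
As $\gamma = \gamma_0 + 3$ and $S \geq S_0$, we conclude that
\begin{align*}
\omega(A_0) &\geq \log_q S - \gamma_0\log(1 + \log(S/S_0)) - O(1) \\
&\geq \log_q S_0 - O(1) = \log_q D - O(1). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The sequence $d_q(t)/q^t$ is non-decreasing by Proposition~\ref{prop:lower}(i) and bounded by Theorem~\ref{thm:main}, so it has a limit $c_q$.
By Proposition~\ref{prop:lower}(ii), we have $c_2 \geq 9/64 > 2^{-3}$ and, for $q \geq 3$,
\[ c_q \geq \frac{q^{q-2} + \cdots + q + 1}{q^{q+1}} > q^{-3}. \qedhere \]
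\end{proof}

\end{document}
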